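\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\dimvn}{\dim_{\mathrm{vN}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\EG}{\underline{E}\Ga}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[$l^2$-Betti numbers and hyperbolic groups with torsion]{$l^2$-Betti numbers arising from\\ hyperbolic groups with torsion}
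\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a word-hyperbolic group and let $d$ be the least common multiple of the orders of its finite subgroups. Assume that $\Ga$ has a classifying space for proper actions of dimension at most $3$ whose singular set is a graph. We show that all $l^2$-Betti numbers arising from $\Ga$ lie in $\frac1d\Z$, as the strong Atiyah conjecture predicts. This applies to hyperbolic triangles of finite groups with trivial face group, including those with property~(T). For every subgroup of a hyperbolic group we find an explicit common denominator for the kernel dimensions of complex matrices. It gives the conjecture in every dimension when the singular set is a graph and the torsion primes are large compared with the dimension.
\end{abstract}

\maketitle

For a countable group $\Ga$, write $\mathcal C(\Ga)$ for the set of numbers $\dimvn\ker B$, where $B$ runs over the finite matrices with entries in $\Z[\Ga]$. Its elements are called the \emph{$l^2$-Betti numbers arising from $\Ga$}. The set contains the $l^2$-Betti numbers of all regular $\Ga$-coverings of finite complexes, and the following problem goes back to Atiyah \cite{Atiyah}.

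\begin{problem}
Given $\Ga$, which real numbers belong to $\mathcal C(\Ga)$?
\end{problem}

The answer depends heavily on the torsion of $\Ga$. Austin \cite{Austin} found groups for which $\mathcal C(\Ga)\not\subset\Q$, and Grabowski \cite{Grabowski} showed that the lamplighter groups $\ZZ_p\wr\ZZ$ already give transcendental values. These groups have arbitrarily large finite subgroups. When the orders of the finite subgroups are bounded, we denote their least common multiple by $d=d(\Ga)$, and the expected answer is as follows.

\begin{conjecture}[Strong Atiyah conjecture over $K\subset\C$]\label{conj}
For every finite matrix $B$ over $K[\Ga]$ we have $\dimvn\ker B\in\frac1d\Z$.
\end{conjecture}

This is known for Linnell's class $\mathcal C$ \cite{Linnell}, for virtually compact special groups \cite{Schreve,Jaikin}, and for locally indicable groups \cite{JL}. Graphs of groups are treated in the recent preprint \cite{graphs}.

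Bunina, Miasnikov and Muliarchyk \cite{BMM} have just proved Conjecture~\ref{conj} for torsion-free subgroups of hyperbolic groups. Their main theorem, which allows torsion, says that the rank of $B$ is the trace of a projection over the reduced $C^*$-algebra. In the presence of torsion they deduce that the ranks lie in $\Z[\frac1d]$ and have a common denominator depending on the ambient hyperbolic group. They leave the predicted denominator $d$ open, and they point out an obstacle: by examples of Roy \cite{Roy} and Lafont--Ruffoni \cite{LR}, traces of projections need not lie in $\frac1d\Z$.

We show that this obstacle is absent in a range of cases, and we bound it in all the others. Let $\EG$ denote a classifying space for proper actions. Its \emph{singular set} consists of the points with non-trivial stabilizer.

\begin{theorem}\label{thm-three}
Let $\Ga$ be a hyperbolic group. Suppose that some model for $\EG$ has dimension at most $3$ and singular set of dimension at most $1$. Then $\Ga$ satisfies the strong Atiyah conjecture over $\R$. In particular
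$$
\mathcal C(\Ga)\subset\tfrac1d\Z .
$$
If $d$ is odd, then $\Ga$ satisfies the conjecture over $\C$.
\end{theorem}

For example, let $\Ga$ be the fundamental group of a non-positively curved triangle of finite groups with trivial face group. The development is a $2$-dimensional CAT(0) complex \cite[Chapter II.12]{BH}. It is therefore a model for $\EG$, and its triangles have trivial stabilizers. So Theorem~\ref{thm-three} applies whenever $\Ga$ is hyperbolic. Many such groups have property (T) \cite{CCKW}. These have torsion, they are not cubulated, and none of their finite-index subgroups splits.

Our second result has no geometric hypothesis. Let $\Ga$ be a subgroup of a hyperbolic group, and let $X$ be a model for $\EG$ of finite dimension $n$. A Rips complex of the ambient group is one such model \cite{MS}. For $j\ge1$ let $f_j$ be the least common multiple of the orders of the elements which fix some $2j$-cell of $X$, with $f_j=1$ if there are none. Put
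\begin{equation}\label{eq-w}
w_j=\gcd\{\,k^j-1\colon\ k\ge1,\ \ \gcd(k,d)=1,\ \ k\equiv1 \bmod f_j\,\}.
\end{equation}
These numbers are computed in the appendix.

\begin{theorem}\label{thm-general}
For every finite matrix $B$ over $\C[\Ga]$ we have
$$
\dimvn\ker B\in\frac1{d\,w_1w_2\cdots w_{\lfloor n/2\rfloor}}\,\Z .
$$
\end{theorem}

In particular there is a common denominator which depends only on $d$ and $n$, and not on the ambient group. Most primes do not contribute to the numbers $w_j$.

\begin{corollary}\label{cor-large}
Let $p>\frac n2+1$ be a prime such that no element of order $p$ fixes a cell of positive even dimension. Then $p$ does not divide the denominator of $d\cdot\dimvn\ker B$.

Consequently, if the singular set of $X$ has dimension at most $1$ and every prime divisor of $d$ exceeds $\frac n2+1$, then $\Ga$ satisfies the strong Atiyah conjecture over $\C$.
\end{corollary}

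For instance, the conjecture holds for the fundamental group of a closed negatively curved $4$-orbifold with isolated singular points whose local groups have order prime to $6$.

\begin{remarks}
(i) We do not prove Conjecture~\ref{conj} for all hyperbolic groups with torsion. Section~\ref{sec-limits} shows that the bound in Theorem~\ref{thm-general} is attained by traces of projections in simple examples. It also shows that the hypothesis on the singular set in Theorem~\ref{thm-three} cannot be dropped in an argument of this kind.

(ii) All the hard analysis is taken from \cite{BMM}. What we add is an integrality theorem for the trace, and the observation that the construction of \cite{BMM} can be carried out over $\R$.

(iii) The closest earlier result on the trace is L\"uck's theorem \cite{Lueck} that its values on the image of the assembly map lie in $\Z[\frac1d]$. L\"uck and Oliver \cite{LO} constructed equivariant bundles whose fibres are multiples of regular representations. We need such a virtual bundle with controlled rank and no higher Chern character. Using Adams operations to separate the components of the Chern character, at the cost of numbers such as \eqref{eq-w}, is a classical idea of Adams \cite{Adams}.
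\end{remarks}

The first case which we cannot decide is the following.

\begin{problem}
Let $\Ga$ be a central extension by $\ZZ_p$ of a torsion-free hyperbolic group of geometric dimension $2$. Theorem~\ref{thm-general} gives $\mathcal C(\Ga)\subset\frac1{p^2}\Z$. Is $\mathcal C(\Ga)\subset\frac1p\Z$?
\end{problem}

\vspace{5pt}
Section~\ref{sec-tools} states the results which we quote, and reduces integrality of the trace to the existence of a certain virtual bundle. That bundle is built in Section~\ref{sec-bundle}, which also contains the proof of Theorem~\ref{thm-general}. Theorem~\ref{thm-three} is proved in Section~\ref{sec-real}, and the examples are in Section~\ref{sec-limits}.

\vspace{5pt}\textbf{Notation.} The cyclic group of order $p$ is $\ZZ_p$, and the neutral element of a group is $e$. If $B$ has $r$ columns, then $\rk B=r-\dimvn\ker B$. The canonical trace of $C^*_r(\Ga)$, its unnormalized extension to matrices, and the induced map on $K_0$ are all denoted by $\tau$.

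In a $\Ga$-CW complex $Y$, an element which preserves a cell fixes it pointwise. The $m$-skeleton is $Y^{(m)}$, the fixed set of $g$ is $Y^g$, and the centralizer of $g$ is $Z_g$. We put $\delta_g=1$ if $g=e$, and $\delta_g=0$ otherwise.

\section{Tools from analysis and index theory}\label{sec-tools}

Equivariant $K$-homology $K_0^\Ga$ is taken with $\Ga$-compact supports, so every class comes from a cocompact subcomplex. We denote the assembly map with values in $K_0(C_r^*(\Ga))$ by $\mu$.

\begin{proposition}\label{prop-input}
Let $\Ga$ be a subgroup of a hyperbolic group.
\begin{enumerate}
\item \textup{\cite[Theorem B]{BMM}} For every finite matrix $B$ over $\C[\Ga]$ there is a projection $P$ in a matrix algebra over $C^*_r(\Ga)$ with $\tau(P)=\rk B$.
\item \textup{\cite[Theorem 20]{MY}} The map $\mu\colon K_0^\Ga(\EG)\to K_0(C^*_r(\Ga))$ is an isomorphism.\qed
\end{enumerate}
\end{proposition}

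\subsection{Equivariant bundles}
Let $Y$ be a cocompact proper $\Ga$-CW complex, and let $K^0_\Ga(Y)$ be the Grothendieck ring of complex $\Ga$-vector bundles over $Y$. By \cite[Theorem 3.2]{LO}, this is the degree zero part of an equivariant cohomology theory on such complexes. In particular there are Mayer--Vietoris sequences. If $F$ is a finite subgroup and $S$ is a finite complex with the trivial action, then
$$
K^0_\Ga(\Ga/F\times S)=R(F)\otimes K^0(S),
$$
where $R(F)$ is the complex representation ring.

We use the delocalized Chern character of Baum and Connes \cite{BC}. For $g$ of finite order put
$$
H^*_g(Y)=H^*(Y^g/Z_g;\C).
$$
Since the stabilizers are finite, this is also the Borel $Z_g$-equivariant cohomology of $Y^g$. Over $Y^g$, a $\Ga$-bundle $E$ splits into the eigenbundles $E_\zeta$ of $g$, which are $Z_g$-bundles. We put
$$
\ch_g(E)=\sum_\zeta\zeta\,\ch(E_\zeta)\in H^{\mathrm{even}}_g(Y),
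$$
and we write $\ch_{g,i}(E)$ for the component of degree $2i$. Each $\ch_g$ is a natural ring homomorphism on $K^0_\Ga(Y)$.

Exterior powers define the Adams operations $\psi^k$ on $K^0_\Ga(Y)$ in the usual way. Let $k$ be prime to the order of $g$. Then $g$ and $g^k$ have the same fixed set, the same centralizer and the same eigenbundles. The splitting principle, applied to each $E_\zeta$, gives
\begin{equation}\label{eq-adams}
\ch_{g,i}(\psi^kE)=k^i\,\ch_{g^k,i}(E).
\end{equation}
In the same way, the complex conjugate $\overline E$ satisfies
\begin{equation}\label{eq-conj}
\ch_{g,i}(\overline E)=(-1)^i\ch_{g^{-1},i}(E).
\end{equation}

Let us call a class $E\in K^0_\Ga(Y)$ \emph{$N$-regular} if, for all $g$ of finite order,
$$
\ch_g(E)=N\delta_g .
$$
Thus $E$ has rank $N$, its fibres have the characters of multiples of regular representations, and its Chern character vanishes in all positive degrees.

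\subsection{The index pairing}
For $x\in K_0^\Ga(Y)$ and $E\in K^0_\Ga(Y)$ we define an integer $\langle x,E\rangle$. It is the image of the cap product $x\cap E$ under
$$
K_0^\Ga(Y)\longrightarrow K_0(C^*_{\max}(\Ga))\longrightarrow K_0(\C)=\Z,
$$
where the first arrow is assembly and the second is induced by the trivial representation. This pairing is bilinear. All the maps involved commute with complex conjugation, which acts trivially on $K_0(\C)$. Hence
\begin{equation}\label{eq-pair-conj}
\langle\overline x,\overline E\rangle=\langle x,E\rangle .
\end{equation}

\begin{lemma}\label{lem-index}
If $E$ is $N$-regular, then $\langle x,E\rangle=N\,\tau(\mu(x))$ for all $x\in K_0^\Ga(Y)$.
\end{lemma}

\begin{proof}
By the main theorem of \cite{BHS}, the class $x$ is represented by a triple $(M,V,\phi)$. Here $M$ is a proper cocompact spin$^c$ $\Ga$-manifold without boundary whose components have even dimension, $V$ is a $\Ga$-bundle over $M$, and $\phi\colon M\to Y$ is a $\Ga$-map. The class $x\cap E$ is represented by $(M,V\otimes\phi^*E,\phi)$. The integer $\langle x,E\rangle$ is the index, on $\Ga$-invariant sections, of the Dirac operator twisted by $V\otimes\phi^*E$.

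We apply Kawasaki's index theorem \cite{Kawasaki}, in the form given in \cite{WW}. For a $\Ga$-bundle $W$ over $M$, the index of the twisted Dirac operator on invariant sections is
$$
\sum_{(g)}\int_{M^g/Z_g}\mathcal T_g\,\ch_g(W).
$$
The sum is over the conjugacy classes of elements of finite order, the integrals are orbifold integrals, and the classes $\mathcal T_g$ do not depend on $W$. Moreover the term with $g=e$ is the $L^2$-index, that is, the trace of the assembled class of $(M,W)$.

Take $W=V\otimes\phi^*E$. Then $\ch_g(W)=N\delta_g\ch_g(V)$. So only the term with $g=e$ survives, and it equals $N\tau(\mu(x))$.
\end{proof}

It remains to find $N$-regular classes with $N$ as small as possible.

\section{Regular virtual bundles}\label{sec-bundle}

In this section $Y$ is a cocompact $\Ga$-subcomplex of the model $X$ from the introduction. We go up through its skeleta.

\begin{lemma}\label{lem-zero}
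There is a $d$-regular class on $Y^{(0)}$.
\end{lemma}

\begin{proof}
Over an orbit $\Ga/F$ take the bundle induced from $d/|F|$ copies of the regular representation of $F$. The character of that representation is $d\,\delta_g$.
\end{proof}

The next lemma says that a regular class always extends one step further, and that regularity can be lost only in the top degree.

\begin{lemma}\label{lem-extend}
Let $m\ge1$, let $N$ be a multiple of $d$, and let $E$ be an $N$-regular class on $Y^{(m-1)}$. Then $E$ extends to a class $E'\in K^0_\Ga(Y^{(m)})$, and
$$
\ch_g(E')=N\delta_g+y_g\qquad\text{with}\quad y_g\in H^m_g(Y^{(m)}).
$$
We have $y_g=0$ if $m$ is odd, and also if $g$ fixes no $m$-cell.
\end{lemma}

\begin{proof}
Let $a\colon\Ga/F\times S^{m-1}\to Y^{(m-1)}$ be the attaching map of an orbit of $m$-cells. Write
$$
a^*E=\sum_\chi\chi\otimes V_\chi\in R(F)\otimes K^0(S^{m-1}),
$$
where $\chi$ runs over the irreducible characters of $F$. By naturality of $\ch_g$, for every $g\in F$ we have
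$$
\sum_\chi\chi(g)\ch(V_\chi)=N\delta_g\quad\text{in }H^*(S^{m-1};\C).
$$
The same equations hold for the constant class $\frac N{|F|}[\C F]\otimes1$, which is integral because $|F|$ divides $N$. The irreducible characters are linearly independent, and $\ch$ is injective on $K^0(S^{m-1})$. So $a^*E$ is equal to this constant class, and it extends over $\Ga/F\times D^m$. The Mayer--Vietoris sequence now provides $E'$.

Put $y_g=\ch_g(E')-N\delta_g$. This class has even degree, and it restricts to zero on $Y^{(m-1)}$. The space $(Y^{(m)})^g/Z_g$ is obtained from $(Y^{(m-1)})^g/Z_g$ by attaching one $m$-cell for each $Z_g$-orbit of $m$-cells fixed by $g$. So the kernel of the restriction map is concentrated in degree $m$, and it is zero if there are no such cells.
\end{proof}

In even dimensions we remove the error with Adams operations.

\begin{lemma}\label{lem-correct}
In the situation of Lemma~\ref{lem-extend}, let $m=2j$. Then there is an $Nw_j$-regular class on $Y^{(2j)}$.
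\end{lemma}

\begin{proof}
Let $k\ge1$ be prime to $d$, with $k\equiv1\bmod f_j$. The order of any element $g$ of finite order divides $d$. So \eqref{eq-adams} applies, and $\delta_{g^k}=\delta_g$.

We claim that $y_{g^k}=y_g$. If $g$ fixes a $2j$-cell, then its order divides $f_j$, and so $g^k=g$. Otherwise $g^k$ fixes no $2j$-cell either, since it generates the same subgroup as $g$. In that case both classes are zero.

It follows from \eqref{eq-adams} that
$$
\ch_g(\psi^kE')=N\delta_g+k^jy_g .
$$
Therefore the class $k^jE'-\psi^kE'$ is $(k^j-1)N$-regular. By \eqref{eq-w}, the number $w_j$ is an integral linear combination of finitely many of the numbers $k^j-1$. The corresponding combination of these classes is $Nw_j$-regular.
\end{proof}

\begin{proposition}\label{prop-trace}
Let $N=d\,w_1\cdots w_{\lfloor n/2\rfloor}$. Then $\tau(\mu(x))\in\frac1N\Z$ for all $x\in K_0^\Ga(X)$.
\end{proposition}

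\begin{proof}
Choose a cocompact subcomplex $Y$ which supports $x$. Start with the class from Lemma~\ref{lem-zero}. Apply Lemma~\ref{lem-extend} in each odd dimension and Lemma~\ref{lem-correct} in each even dimension, up to $n$. This produces an $N$-regular class $E$ on $Y$. By Lemma~\ref{lem-index}, the number $N\tau(\mu(x))$ equals the integer $\langle x,E\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
By Proposition~\ref{prop-input} we have $\rk B=\tau(\mu(x))$ for some $x\in K_0^\Ga(X)$. Now apply Proposition~\ref{prop-trace}, and recall that $\dimvn\ker B$ differs from $-\rk B$ by an integer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-large}]
Let $1\le j\le n/2$. If an element of order divisible by $p$ fixed a $2j$-cell, then so would one of its powers of order $p$. Hence $p\nmid f_j$. Since $p-1>j$, the prime $p$ is odd and $p-1$ does not divide $j$. Lemma~\ref{lem-w} gives $p\nmid w_j$, which proves the first statement.

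Under the hypotheses of the second statement, the first applies to all primes which divide $d$. By Lemma~\ref{lem-w}, no other prime divides any $w_j$.
\end{proof}

\section{Real matrices in dimension three}\label{sec-real}

Throughout this section $\Ga$ and $X=\EG$ satisfy the hypotheses of Theorem~\ref{thm-three}. Then $f_1=1$, and Lemma~\ref{lem-w} gives $w_1=\gcd(2,d)$. So Theorem~\ref{thm-general} proves the statement about odd $d$, and for even $d$ it misses the conjecture by a factor of $2$. We will remove that factor for real matrices.

\subsection{A real projection}
We need to look inside the proof of Proposition~\ref{prop-input}(1), so let us recall its structure for a hyperbolic group $\Ga$. Let $B$ have $r$ columns and non-zero rank, and put $\mathcal H=l^2(\Ga)^r$. Denote the right translations by $\rho_x$, and the standard basis of $\mathcal H$ by $(u_{i,y})$.

In \cite[Section 4]{BMM} two constants $c,t>0$ are fixed. A bounded self-adjoint operator $M$ on $\mathcal H$ is called \emph{admissible} if it vanishes on $\ker B$ and
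$$
c\sum_{i,y}\exp(2t|y|)\,\|Mu_{i,y}\|^2\le1 .
$$
Such an $M$ defines a bounded equivariant operator
$$
T_M\colon\mathcal H\to l^2(\Ga;\mathcal H),\qquad(T_Mv)(x)=M\rho_xv .
$$
Let $\mathcal A$ be the set of the operators $T_M^*T_M$ with $M$ admissible. The following facts are proved in \cite{BMM}.

\begin{enumerate}
\item[(a)] If $M$ and $L$ are admissible, then so is $K=(\frac12M^2+\frac12L^2)^{1/2}$, and
$$
T_K^*T_K=\tfrac12T_M^*T_M+\tfrac12T_L^*T_L
$$
(proof of Lemma 4.1).
\item[(b)] There is exactly one $A\in\mathcal A$ such that
$$
\tau\big((A+\varepsilon)^{-1}D\big)\le\rk B\quad\text{for all }D\in\mathcal A\text{ and }\varepsilon>0
$$
(Propositions 4.2 and 4.6).
\item[(c)] Let $M$ be admissible with $T_M^*T_M=A$, and let $P$ be the projection onto the closure of the range of $T_M$. Then $\tau(P)=\rk B$ (Corollary 4.4), and $P$ is a norm limit of finite matrices over $\C[\Ga]$ (Sections 5 and 6).
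\end{enumerate}

Let $C^*_{r,\R}(\Ga)$ be the norm closure of $\R[\Ga]$ in $C^*_r(\Ga)$.

\begin{lemma}\label{lem-real}
If $B$ has entries in $\R[\Ga]$, then $\rk B$ is the trace of a class in $KO_0(C^*_{r,\R}(\Ga))$.
\end{lemma}

\begin{proof}
We may assume that $B\ne0$. For an operator $S$, let $\overline S$ be the operator obtained by conjugating its entries in the standard bases.

The space $\ker B$ is invariant under complex conjugation. So $\overline M$ is admissible whenever $M$ is, and $T_{\overline M}=\overline{T_M}$. Hence conjugation preserves $\mathcal A$. The traces in (b) are real, so $\overline A$ also has the property stated there. By uniqueness, $\overline A=A$.

Choose an admissible $M$ with $T_M^*T_M=A$, and apply (a) with $L=\overline M$. We obtain an admissible $K$ with $\overline K=K$ and
$$
T_K^*T_K=\tfrac12\big(A+\overline A\big)=A .
$$
The range projection $P$ of $T_K$ satisfies $\overline P=P$.

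By (c) there are finite matrices $a_i$ over $\C[\Ga]$ which converge to $P$ in norm. The matrices $\frac12(a_i+\overline{a_i})$ have entries in $\R[\Ga]$, and they also converge to $P$. Thus $P$ is a projection in the stabilization of $C^*_{r,\R}(\Ga)$, and its class has trace $\rk B$.
\end{proof}

\subsection{Descending to the $2$-skeleton}

\begin{lemma}\label{lem-skeleton}
If $B$ has entries in $\R[\Ga]$, then there are a cocompact subcomplex $Y\subset X^{(2)}$ and a class $x\in K_0^\Ga(Y)$ such that
$$
\overline x=x\qquad\text{and}\qquad\tau(\mu(x))=\rk B .
$$
\end{lemma}

\begin{proof}
If the complex assembly map of a discrete group is an isomorphism in all degrees, then so is the real one \cite{BK,Schick}. This is the case for $\Ga$ by \cite{MY}. So the class from Lemma~\ref{lem-real} comes from $KO_0^\Ga(X)$.

The $3$-cells of $X$ have trivial stabilizers. Hence $KO_0^\Ga(X,X^{(2)})$ is a direct sum of copies of $KO_{-3}(\mathrm{pt})=0$. It follows that our class comes from $KO_0^\Ga(X^{(2)})$, and so from $KO_0^\Ga(Y)$ for some cocompact $Y\subset X^{(2)}$.

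Let $x$ be its complexification. It is invariant under conjugation. It has the required trace because assembly commutes with complexification.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Only the statement about real matrices remains. Let $Y$ and $x$ be as in Lemma~\ref{lem-skeleton}.

By Lemma~\ref{lem-zero} and by Lemma~\ref{lem-extend} with $m=1$, there is a $d$-regular class on $Y^{(1)}$. Apply Lemma~\ref{lem-extend} once more, with $m=2$, and do not correct the result. Since no non-trivial element fixes a $2$-cell, we obtain $E\in K^0_\Ga(Y)$ with
$$
\ch_e(E)=d+y_e,\qquad\ch_g(E)=0\quad\text{for }g\ne e,
$$
where $y_e$ has degree $2$.

By \eqref{eq-conj}, the class $E+\overline E$ is $2d$-regular. By \eqref{eq-pair-conj} and the equality $\overline x=x$, we have $\langle x,\overline E\rangle=\langle x,E\rangle$. Lemma~\ref{lem-index} therefore gives
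$$
2d\cdot\rk B=\langle x,E+\overline E\rangle=2\langle x,E\rangle .
$$
So $d\cdot\rk B$ is an integer.
\end{proof}

\section{Limits of the method}\label{sec-limits}

Our proofs use only that $\rk B$ is the trace of a complex or real $K$-theory class. The following examples show that the restrictions in our theorems are needed for that statement. The groups are all virtually compact special, so they do satisfy Conjecture~\ref{conj} \cite{Schreve,Jaikin}. Further progress must therefore use more about the matrix $B$.

\subsection{Complex coefficients at the prime $2$}
Let $\Ga$ be the Fuchsian group of a sphere with five cone points of order $2$, acting on the hyperbolic plane. Here $d=2$ and $w_1=2$. The orbifold Euler characteristic is $-\frac12$. The $L^2$-index of the Dolbeault operator is half of it, namely $-\frac14$.

So Proposition~\ref{prop-trace} is sharp for this group, and the real structure in Section~\ref{sec-real} was needed.

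\subsection{A singular set of dimension $2$}
Let $p$ be an odd prime. Let $\Sigma$ be a closed Riemann surface of genus $h\ge2$, and let $L$ be a line bundle of degree $1$ on $\Sigma$. Over the universal cover, the pull-back of $L$ has a $p$-th root $L'$. Let $\Ga$ be the group of those lifts of deck transformations to $L'$ whose $p$-th tensor power is the natural action on the pull-back of $L$.

Then $\Ga$ is a central extension of $\pi_1(\Sigma)$ by $\ZZ_p$, so it is hyperbolic. It acts on the hyperbolic plane with kernel $\ZZ_p$, and we have $d=f_1=w_1=p$. The Dolbeault operator twisted by $L'$ has $L^2$-index
$$
\frac1p\Big(\frac1p+1-h\Big).
$$
This number has denominator $p^2$, so Proposition~\ref{prop-trace} is again sharp.

The underlying real class has twice this trace, and so it also has denominator $p^2$. Thus the hypothesis on the singular set in Theorem~\ref{thm-three} cannot be removed by passing to real $K$-theory.

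\subsection{Small odd primes in higher dimensions}
Lafont and Ruffoni \cite[Corollary 1.12]{LR}, following Roy \cite{Roy}, construct a virtually compact special hyperbolic group with $d=3$ and a $K$-theory class of trace $-\frac{1105}9$. See also \cite[Section 1.3]{BMM}.

This agrees with Lemma~\ref{lem-w}. If $3$ divides $d$, then it divides $w_2$ whatever the cell stabilizers are. So from dimension $4$ on, the prime $3$ enters the bound in Theorem~\ref{thm-general} with a higher exponent than it has in $d$.

\appendix
\section{The numbers $w_j$}

Write $v_p$ for the $p$-adic valuation. Note that $f_j$ divides $d$.

\begin{lemma}\label{lem-w}
Let $p$ be a prime and put $b=v_p(f_j)$.
\begin{enumerate}
\item If $p\nmid d$, then $v_p(w_j)=0$.
\item If $p\mid d$ is odd and $b=0$, then $v_p(w_j)=1+v_p(j)$ when $p-1$ divides $j$, and $v_p(w_j)=0$ otherwise.
\item If $p=2$ divides $d$ and $b\le1$, then $v_2(w_j)=1$ for odd $j$, and $v_2(w_j)=2+v_2(j)$ for even $j$.
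\item In all the remaining cases $v_p(w_j)=b+v_p(j)$.
\end{enumerate}
In particular $w_1=\operatorname{lcm}(f_1,\gcd(2,d))$.
\end{lemma}

\begin{proof}
For (1), take $k$ divisible by $p$ and congruent to $1$ modulo $d$.

Now let $p\mid d$. By the Chinese remainder theorem, the integers $k$ allowed in \eqref{eq-w} are dense in the group $U$ of $p$-adic units congruent to $1$ modulo $p^b$. Hence $v_p(w_j)$ is the minimum of $v_p(u^j-1)$ over $u\in U$.

Let $U_a$ be the group of $p$-adic units congruent to $1$ modulo $p^a$. The $p$-adic logarithm shows that the $j$-th power map sends $U_a$ onto $U_{a+v_p(j)}$, provided that $a\ge1$ for odd $p$ and $a\ge2$ for $p=2$. This gives (4).

In case (2) we have $U\cong\ZZ_{p-1}\times U_1$, and in case (3) we have $U=\{\pm1\}\times U_2$. The stated values follow by considering the two factors separately.
\end{proof}

\end{document}
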